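# $N$-particle scattering in wedge-local quantum field theory without mass gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duell constructed $N$-particle scattering states in wedge-local quantum field theory for an isolated massive shell, using wedge duality. We remove both mass gaps and wedge duality, and we allow massless particles in every dimension $d\ge2$. The asymptotic Fock structure holds with no spectral assumption beyond positivity of the energy and uniqueness of the vacuum. The scattering states converge under a one-particle regularity condition. This condition is automatic for isolated shells, and it is weaker than the Herbst and Dini conditions used for local theories. As an application, the massless Grosse–Lechner models in $d\ge3$ are asymptotically complete and have a non-trivial $S$-matrix.

## 1. Previous results

For wedge-local theories, the best results known to me are the following.

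* Duell [Du18] proved convergence and Fock structure of velocity-ordered $N$-particle states. He assumes that the vacuum and a shell of mass $m>0$ are both isolated in the spectrum. He also needs a swapping property, which he derives from wedge duality. He leaves the massless case open, noting that the usual energy bounds and clustering estimates may fail.
* Under the same assumptions, Duell and Dybalski [DD23] computed the wave operators of the deformed models of [GL07, BLS11]. They proved asymptotic completeness of the massive Grosse–Lechner models.
* Dybalski and Tanimoto [DT11] treated two massless waves in $d=2$, where there is no dispersion. They asked whether a wedge algebra suffices for massless scattering in higher dimensions.

Without mass gaps, the constructions in $d>2$ use commutativity, or decay of commutators, in all spacelike directions. Buchholz [Bu77] treats massless particles by Huygens' principle. Dybalski [Dy05] treats embedded massive particles under Herbst's Hölder condition on the mass spectrum [He71]. Herdegen [Hd14] weakens this to a Dini condition; see also [DH15]. Duell [Du17] replaces it by a quantitative Reeh–Schlieder condition for bounded regions.

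The construction below uses a single wedge algebra. Its main new ingredient is Lemma 4: a travelling wave packet becomes indistinguishable from the vacuum on the whole algebra of a wedge that it leaves behind. This lets us replace Haag–Ruelle operators by operators of controlled norm, and it takes the place of the missing energy bounds and clustering estimates.

## 2. Results

### Setting

Let $d=1+s\ge2$, $W=\{x:x^1>|x^0|\}$ and $e=(0,1,0,\dots,0)$. We fix a *Borchers triple* $(M,U,\Omega)$ on a Hilbert space $\mathcal H$. This means:

* $U(x)=e^{i(x^0H-\mathbf x\cdot\mathbf P)}$ has spectral measure $E$ supported in the closed forward cone, and $E(\{0\})$ is the projection onto the unit vector $\Omega$;
* $M$ is a von Neumann algebra for which $\Omega$ is cyclic and separating;
* $\alpha_x(M)\subset M$ for $x\in\overline W$, where $\alpha_x=\operatorname{Ad}U(x)$.

Every positive-energy net satisfying (HK1)–(HK5) of [Du18] gives such a triple, with $M=\mathfrak A(W)$. We work with the commutant $M'$, so wedge duality is never needed.

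Write $\langle X\rangle=\langle\Omega,X\Omega\rangle$ and $M(x)=\alpha_x(M)$. The algebra $M(x)$ depends only on $(x^0,x^1)$, and $M(x)\subset M(y)$ if $x-y\in\overline W$. Put
$$M_T^u=M(T,uT).$$

For $m\ge0$ let $E_m=E(\{p^2=m^2,\ p^0>0\})$. The one-particle space is $\mathcal K=\bigoplus_mE_m\mathcal H$. For $\Psi\in\mathcal K$, let $\operatorname{vel}\Psi\subset[-1,1]$ be the spectral support of $\Psi$ for the velocity $V=P^1/H$. Inequalities between sets are meant for all their elements.

*Cuts* for a tuple $(\Psi_1,\dots,\Psi_n)$ in $\mathcal K$ are future timelike vectors $y_1,\dots,y_{n-1}$ in the $(x^0,x^1)$-plane with
$$y_k-y_{k+1}\in W,\qquad \operatorname{vel}\Psi_k>y_k^1/y_k^0>\operatorname{vel}\Psi_{k+1}.$$
The tuple is *ordered* if it has cuts. For non-zero vectors this means $\operatorname{vel}\Psi_1>\dots>\operatorname{vel}\Psi_n$. One can always use *standard cuts* $y_k=(1,u_k)$.

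An *approximant* of an ordered tuple is a family
$$\Phi(T)=a_1(T)\cdots a_{n-1}(T)\Psi_n,$$
where, for some cuts and all large $T$,
$$a_k(T)\in M(Ty_k),\qquad \sup_T\|a_k(T)\|<\infty,\qquad a_k(T)\Omega\to\Psi_k .$$
For $n=0$ put $\Phi(T)=\Omega$.

**Theorem A (Fock structure).** In every Borchers triple the following hold.

1. Every ordered tuple has an approximant for every choice of cuts, with $\|a_k(T)\|\le\|\Psi_k\|$.
2. Any approximants of two ordered tuples, of lengths $n$ and $n'$, satisfy
$$\lim_{T\to\infty}\langle\Phi(T),\Phi'(T)\rangle=\delta_{nn'}\prod_{k=1}^n\langle\Psi_k,\Psi_k'\rangle .$$

In particular, two approximants of the same tuple differ by $o(1)$.

### Regularity and convergence

For a von Neumann algebra $\mathcal N$ put
$$d_R(\Xi;\mathcal N)=\min\{\|\Xi-a\Omega\|:a\in\mathcal N,\ \|a\|\le R\}.$$
The minimum exists by weak compactness, and it is a convex function of $\Xi$.

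Call $\Xi\in\mathcal H$ *right-tame* if, for some $x$, $d_R(\Xi;M(x))=O(R^{-N})$ for all $N$. Call it *left-tame* if the same holds with $M(x)'$. Every vector in $M\Omega$ is right-tame. Put
$$\delta_j(\Xi)=\big\|E(\{2^{-j-1}<|p^2-m^2|\le2^{-j}\})\,\Xi\big\|,\qquad j\ge0 .$$
A right-tame vector is *$m$-regular* if
$$\sum_j\delta_j(\Xi)^\theta<\infty\quad\text{for some }\theta\in(0,1).\tag{R}$$
Let $\mathcal K_{\rm reg}$ be the closed span of all $E_m\Xi$ with $m\ge0$ and $\Xi$ $m$-regular. It is translation invariant.

Let $\Gamma_>$ be the closed span, in the full Fock space over $\mathcal K_{\rm reg}$, of the vacuum and the tensor products of ordered tuples. Its $n$-particle part is the spectral subspace $\{V_1>\dots>V_n\}$. Define $\Gamma_<$ with the opposite order.

A *wave packet of mass $m$* is a non-zero $f\in C_c^\infty(\mathbb R^s)$, with $0\notin\operatorname{supp}f$ if $m=0$. With $\omega(\mathbf p)=\sqrt{\mathbf p^2+m^2}$, set
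$$\operatorname{vel}f=\{p^1/\omega(\mathbf p):\mathbf p\in\operatorname{supp}f\},\qquad D=H-\omega(\mathbf P),$$
$$f_t(\mathbf x)=(2\pi)^{-s}\!\int e^{i\mathbf p\cdot\mathbf x-it\omega(\mathbf p)}f(\mathbf p)\,d\mathbf p,\qquad A_t(f)=\int f_t(\mathbf x)\,\alpha_{(t,\mathbf x)}(A)\,d\mathbf x .$$
Thus $A_t(f)\Omega=e^{itD}f(\mathbf P)A\Omega$.

**Theorem B (wave operators).**

1. Every approximant of an ordered tuple in $\mathcal K_{\rm reg}$ converges in norm. The limits define an isometry
$$\mathbb W^+:\Gamma_>\to\mathcal H,\qquad \Psi_1\otimes\dots\otimes\Psi_n\mapsto\lim_{T\to\infty}\Phi(T).$$
2. $\mathbb W^+$ intertwines the translations. It also intertwines every unitary $G$ with $G\Omega=\Omega$, $GMG^*=M$ and $GU(x)G^*=U(\Lambda x)$, where $\Lambda$ is a proper orthochronous Lorentz transformation preserving $W$.
3. Let $A_k$ lie in translates of $M$, with $A_k\Omega$ both $m_k$-regular and left-tame. Let $f_k$ be wave packets of mass $m_k$ with $\operatorname{vel}f_1>\dots>\operatorname{vel}f_n$. For small $\kappa>0$ and $0\le h\in C_c^\infty((1,1+\kappa))$ with $\int h=1$, put $B_k(T)=\int h(\tau)(A_k)_{\tau T}(f_k)\,d\tau$. Then
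$$B_1(T)\cdots B_n(T)\Omega\longrightarrow\mathbb W^+\Big(\bigotimes_k f_k(\mathbf P)E_{m_k}A_k\Omega\Big).$$
4. Under the hypotheses of [Du18], the scattering states constructed there are the corresponding values of $\mathbb W^+$.

Both theorems also hold for incoming states, with the velocity order reversed and the algebras $M(-Ty_k)$. This gives an isometry $\mathbb W^-:\Gamma_<\to\mathcal H$.

### When regularity holds

**(a) Isolated shells.** If $m$ is isolated in the mass spectrum, then $\delta_j=0$ for large $j$. Since $M\Omega$ is dense, $E_m\mathcal H\subset\mathcal K_{\rm reg}$. Theorems A and B therefore contain the main theorem of [Du18].

**(b) Herbst and Dini conditions.** Let $\varepsilon_j=(\sum_{l\ge j}\delta_l^2)^{1/2}$. Herbst's condition is $\varepsilon_j=O(2^{-cj})$ for some $c>0$, and Herdegen's is $\sum_j\varepsilon_j<\infty$. The latter gives $\varepsilon_j=O(1/j)$ by monotonicity. Hölder's inequality then gives
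$$\sum_{2^i\le j<2^{i+1}}\delta_j^\theta\le2^{i(1-\theta/2)}\varepsilon_{2^i}^\theta\le C\,2^{i(1-3\theta/2)} .$$
So both conditions imply (R), for any $\theta>2/3$. The sequence $\delta_j=(1+j)^{-a}$ with $1<a\le3/2$ satisfies (R) but neither of them.

**(c) Unbounded generators.** Suppose that $Z=Z^*$ is affiliated with $M$ and that $\Omega$ lies in the domain of every power of $Z$. Then $Z\Omega$ is right-tame, because
$$\|Z1_{\{|Z|>R\}}\Omega\|\le R^{-N}\|Z^{N+1}\Omega\|.$$
If $Z\Omega\in E_m\mathcal H$, it is $m$-regular whatever the surrounding spectrum.

**(d) Massless particles in $d=2$.** For $A\in M$, weak limit points of $T^{-1}\int_0^T\alpha_{(\pm t,t)}(A)\,dt$ lie in $M$. They create the vectors $E(\{p^0=\pm p^1\})A\Omega$, for which all $\delta_j$ vanish when $m=0$. Hence $E_0\mathcal H\subset\mathcal K_{\rm reg}$.

I do not prove that $\mathcal K_{\rm reg}=\mathcal K$ in every triple. In particular, Theorem B does not supersede the results of [Bu77, Du17] for strictly local theories.

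### Two symmetries

Let $r$ be the reflection $x^1\mapsto-x^1$. Then $(M',U\circ r,\Omega)$ is a Borchers triple. So every statement about $M_T^u$ and velocities $>u$ has a *mirror version* about $(M_T^u)'$ and velocities $<u$.

Let $C$ be an antiunitary involution fixing $\Omega$. Then $CMC$ and $x\mapsto CU(-x^0,\mathbf x)C$ form a Borchers triple with velocity $-CVC$. Its outgoing theory is the incoming theory of the original triple. It therefore suffices to treat outgoing states.

## 3. Three lemmas

The first lemma is a cluster identity in the spirit of [Fr85, BJ87].

**Lemma 1.** Let $X\in M(x)$, $Y\in M(y)'$ and $L>0$. On the open set $\{z:x+z-y\in W+Le\}$, the function $F(z)=\langle\alpha_z(X)Y\rangle$ is smooth, and
$$|\partial^\mu F(z)|\le C_\mu L^{-|\mu|}\|X\|\|Y\|\tag{1}$$
with universal constants. If $\langle Y\rangle=0$, then on this set
$$|F(z)|\le c_X(L)\|Y\|,\tag{2}$$
where $c_X$ depends only on $X$, and $c_X(L)\to0$ as $L\to\infty$.

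*Proof.* First let $X\in M(Le)$ and $Y\in M'$. For $|t|\le L$, commutativity gives $\langle Xe^{-itH}Y\rangle=\langle Ye^{itH}X\rangle$. Taking odd parts in $t$,
$$\langle X\sin(tH)Y\rangle+\langle Y\sin(tH)X\rangle=0 .$$

Choose an even real $k\in C_c^\infty((-1,1))$ with $k(0)=1$, and put
$$\sigma(\lambda)=\frac1\pi\int_0^1k(\tau)\frac{\sin\tau\lambda}{\tau}\,d\tau .$$
The integrals over $[\epsilon,1]$ are bounded uniformly in $\epsilon$ and $\lambda$, because the sine integral is bounded. Dominated convergence thus gives $\langle X\sigma(LH)Y\rangle+\langle Y\sigma(LH)X\rangle=0$.

The derivative $\sigma'$ is an even Schwartz function of integral $1$. Hence $\varphi=\frac12-\sigma$ decreases rapidly on $[0,\infty)$. As $\langle XY\rangle=\langle YX\rangle$, we obtain
$$\langle XY\rangle=\langle X\varphi(LH)Y\rangle+\langle Y\varphi(LH)X\rangle .$$

In the situation of the lemma, translation invariance now gives
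$$F(z)=\langle XU(-z)\varphi(LH)Y\rangle+\langle Y\varphi(LH)U(z)X\rangle .$$
This proves (1), since $|\mathbf P|\le H$. It proves (2) with
$$c_X(L)=\|\varphi(LH)E^\perp X\Omega\|+\|\varphi(LH)E^\perp X^*\Omega\|,\qquad E^\perp=1-E(\{0\}).$$
This tends to zero because $\ker H=\mathbb C\Omega$. ∎

The next lemma is an approximate Radon–Nikodym theorem. A related lemma for density operators is in [DR09].

**Lemma 2.** Let $R,\eta\ge0$. If $\langle\Psi,Y\Psi\rangle\le R^2\langle Y\rangle+\eta^2$ for all $Y\in\mathcal N'$ with $0\le Y\le1$, then $d_R(\Psi;\mathcal N)\le\eta$.

*Proof.* Let $\psi_+$ be the positive part of the normal functional $Y\mapsto\langle\Psi,Y\Psi\rangle-R^2\langle Y\rangle$ on $\mathcal N'$. The hypothesis, applied to its support projection, gives $\psi_+(1)\le\eta^2$. Let $(\pi,\mathcal H_\pi,\zeta)$ be its GNS representation. Then
$$\|Y\Psi\|^2\le\|RY\Omega\|^2+\|\pi(Y)\zeta\|^2\qquad(Y\in\mathcal N').$$
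So $RY\Omega\oplus\pi(Y)\zeta\mapsto Y\Psi$ defines a contraction on a reducing subspace of $\mathcal H\oplus\mathcal H_\pi$. Extend it by zero to a contraction $(S_1,S_2)$, which intertwines $\mathrm{id}\oplus\pi$ with $\mathrm{id}$. Then $S_1\in\mathcal N''=\mathcal N$, and $\Psi=RS_1\Omega+S_2\zeta$ with $\|S_2\zeta\|\le\eta$. ∎

The third lemma is a quantitative form of the swapping argument of [Du18].

**Lemma 3.** Let $\mathcal N_1\subset\dots\subset\mathcal N_{n-1}\subset\mathcal N_n=B(\mathcal H)$. Let $a_k,\tilde a_k\in\mathcal N_k$ for $k\ge1$, and $b_k\in\mathcal N_{k-1}'$ for $k\ge2$, all of norm at most $R$. Assume $\|(a_k-b_k)\Omega\|\le\eta$ and $\|(a_k-\tilde a_k)\Omega\|\le\eta$. Put $\beta_k=b_n\cdots b_{k+1}\in\mathcal N_k'$, with $\beta_n=1$. Then
$$\|a_{k+1}\cdots a_n\Omega-\beta_k\Omega\|\le(n-k)R^{n-k-1}\eta,\tag{3}$$
$$\|a_1\cdots a_n\Omega-\tilde a_1\cdots\tilde a_n\Omega\|\le n^2R^{n-1}\eta.\tag{4}$$

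*Proof.* Since $a_k$ commutes with $\beta_k$,
$$a_k\cdots a_n\Omega-\beta_{k-1}\Omega=a_k(a_{k+1}\cdots a_n\Omega-\beta_k\Omega)+\beta_k(a_k-b_k)\Omega .$$
Downward induction gives (3).

The difference in (4) is $\sum_k\tilde a_1\cdots\tilde a_{k-1}(a_k-\tilde a_k)a_{k+1}\cdots a_n\Omega$. In the $k$-th term, use (3) and commute $\beta_k$ past $a_k-\tilde a_k$. This bounds the term by $(2(n-k)+1)R^{n-1}\eta$. Summing gives (4). ∎

## 4. A wave packet seen from the opposite wedge

Let $f$ be a wave packet. Let $\chi\in C_c^\infty(\mathbb R^s;[0,1])$ equal $1$ near $\{\mathbf p/\omega(\mathbf p):\mathbf p\in\operatorname{supp}f\}$. The standard non-stationary phase estimate gives, for $t\ge1$,
$$\|(1-\chi(\cdot/t))f_t\|_{L^1}=O(t^{-\infty}),\qquad\|f_t\|_{L^1}=O(t^s).\tag{5}$$
Here $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$. Let $\mathcal Y_t^u$ denote the unit ball of $(M_t^u)'$.

**Lemma 4.** Let $\operatorname{vel}f>u$, let $A\in M$ with $\|A\|\le1$, and put $\psi_t=A_t(f)\Omega$.

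(a) For $0<\vartheta<1$, $N\in\mathbb N$, $t\ge1$ and $0\le Y\in\mathcal Y_t^u$,
$$\langle\psi_t,Y\psi_t\rangle\le C_\vartheta\langle Y\rangle^\vartheta+C_Nt^{-N}.$$
The constants do not depend on $A$, $Y$ or $t$.

(b) As $t\to\infty$, $\ \sup\{|\langle\psi_t,Y\psi_t\rangle|:Y\in\mathcal Y_t^u,\ \langle Y\rangle=0\}\to0$.

*Proof.* Choose $c>0$ and $\chi$ as in (5) with $\operatorname{supp}\chi\subset\{v^1>u+c\}$. For $Y\in\mathcal Y_t^u$ define
$$G(\mathbf x,\mathbf w)=\langle\alpha_{(t,\mathbf x)}(A)\Omega,\ Y\alpha_{(t,\mathbf x+\mathbf w)}(A)\Omega\rangle,$$
$$g_{\mathbf w}(\mathbf v)=\chi(\mathbf v)\,\chi(\mathbf v+\mathbf w/t)\,G(t\mathbf v,\mathbf w).$$
By (5), uniformly in $A$ and $Y$,
$$\langle\psi_t,Y\psi_t\rangle=\int d\mathbf w\int d\mathbf x\ \overline{f_t(\mathbf x)}\,f_t(\mathbf x+\mathbf w)\,g_{\mathbf w}(\mathbf x/t)+O(t^{-\infty}).\tag{6}$$

*Smoothness of $g_{\mathbf w}$.* Suppose that $x^1$ and $x^1+w^1$ both exceed $(u+c)t$. Then both translates of $A$ commute with $Y$, so
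$$G(\mathbf x,\mathbf w)=\langle\alpha_{(t,\mathbf x)}(X_{\mathbf w})Y\rangle,\qquad X_{\mathbf w}=A^*\alpha_{(0,\mathbf w)}(A)\in M\big(\min(0,w^1)\,e\big).$$
Lemma 1 applies with $L=ct$. By (1), each $\mathbf v$-derivative of $g_{\mathbf w}$ is bounded uniformly in $t,\mathbf w,A,Y$. Also, $g_{\mathbf w}$ is supported in the fixed compact set $\operatorname{supp}\chi$.

Write $g_{\mathbf w}(\mathbf v)=\int\hat g_{\mathbf w}(\mathbf q)e^{i\mathbf q\cdot\mathbf v}d\mathbf q$. Then $|\hat g_{\mathbf w}(\mathbf q)|$ is bounded both by $C\|g_{\mathbf w}\|_\infty$ and by $C_N(1+|\mathbf q|)^{-N}$. Interpolating, with $N$ large,
$$|\hat g_{\mathbf w}(\mathbf q)|\le C_\vartheta\|g_{\mathbf w}\|_\infty^\vartheta(1+|\mathbf q|)^{-2s-2}.\tag{7}$$

*Decay in $\mathbf w$.* By Plancherel's formula,
$$\int\overline{f_t(\mathbf x)}f_t(\mathbf x+\mathbf w)e^{i\mathbf q\cdot\mathbf x/t}d\mathbf x=\int\overline{f(\mathbf p+\mathbf q/t)}f(\mathbf p)\,e^{it[\omega(\mathbf p+\mathbf q/t)-\omega(\mathbf p)]}\,e^{i\mathbf p\cdot\mathbf w}\frac{d\mathbf p}{(2\pi)^s}.$$
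Here we may replace $\omega$ by a real function in $C_c^\infty(\mathbb R^s)$ that agrees with it near $\operatorname{supp}f$. Each $\mathbf p$-derivative of $t[\omega(\mathbf p+\mathbf q/t)-\omega(\mathbf p)]$ is then $O(|\mathbf q|)$, uniformly in $t$. Integrating by parts $s+1$ times bounds the integral by
$$C(1+|\mathbf q|)^{s+1}(1+|\mathbf w|)^{-s-1}.$$
Together with (6) and (7), this yields
$$|\langle\psi_t,Y\psi_t\rangle|\le C_\vartheta\int\frac{\|g_{\mathbf w}\|_\infty^\vartheta}{(1+|\mathbf w|)^{s+1}}\,d\mathbf w+C_Nt^{-N}.\tag{8}$$

*Conclusion.* If $Y\ge0$, then on the support of $g_{\mathbf w}$ both translates of $A$ commute with $Y^{1/2}$. So $\|g_{\mathbf w}\|_\infty\le\|Y^{1/2}\Omega\|^2=\langle Y\rangle$, and (8) gives (a).

If $\langle Y\rangle=0$, then (2) gives $\|g_{\mathbf w}\|_\infty\le\min(1,c_{X_{\mathbf w}}(ct))$. This bound is independent of $Y$ and tends to zero for each $\mathbf w$. Dominated convergence in (8) gives (b). ∎

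The decay in $\mathbf w$ came from the oscillation of the wave packet. This is why no locality along the edge of the wedge is needed.

**Proposition 5.** Let $\Psi\in\mathcal K$ with $\operatorname{vel}\Psi>u$, and let $\Psi'\in\mathbb C\Omega\oplus\mathcal K$. Then, as $T\to\infty$,
$$\sup_{Y\in\mathcal Y_T^u}\big|\langle\Psi,Y\Psi'\rangle-\langle Y\rangle\langle\Psi,\Psi'\rangle\big|\to0.\tag{9}$$
Moreover, there are $a(T)\in M_T^u$ with $\|a(T)\|\le\|\Psi\|$ and $a(T)\Omega\to\Psi$.

*Proof.* Whenever (9) is known for $\Psi'=\Psi$, Lemma 2 with $R=\|\Psi\|$ provides the operators $a(T)$. Property (9) is preserved by linear combinations and norm limits in either argument.

*Case 1: $\Psi,\Psi'\in E_m\mathcal H$, both with velocities $>u$.* By polarization we may take $\Psi'=\Psi$. Replacing $Y$ by $(Y-\langle Y\rangle)/2$, we may assume $\langle Y\rangle=0$.

Given $\epsilon>0$, choose a wave packet $0\le f\le1$ with $\operatorname{vel}f>u$ and $\|f(\mathbf P)\Psi-\Psi\|<\epsilon$. Choose $A\in M$ with $\|A\Omega-\Psi\|<\epsilon$. Since $D\Psi=0$, we have $\|A_T(f)\Omega-\Psi\|<2\epsilon$ for all $T$. Now apply Lemma 4(b), and let $\epsilon\to0$.

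*Case 2: $\Psi\in E_m\mathcal H$, and either $\Psi'=\Omega$, or $\Psi'\in E_{m'}\mathcal H$ with $m'\ne m$ and $\operatorname{vel}\Psi'>u$.* By approximation, assume that the two vectors have disjoint compact energy-momentum supports.

Choose $u'>u$ below their velocities. By Case 1 there are bounded families $a,a'\in M_T^{u'}$ with $a\Omega\to\Psi$ and $a'\Omega\to\Psi'$. If $\Psi'=\Omega$, take $a'=1$. For fixed $z\in\mathbb R^d$, uniformly in $Y\in\mathcal Y_T^u$,
$$\langle\Psi,\alpha_z(Y)\Psi'\rangle=\langle\alpha_{-z}(a^*a')Y\rangle+o(1).$$
Apply (1) with $|\mu|=1$ and $L=(u'-u)T/2$. It follows that
$$\sup_{Y\in\mathcal Y_T^u}|\langle\Psi,(\alpha_z(Y)-Y)\Psi'\rangle|\to0 .$$

Take a Schwartz function $\rho$ with $\int\rho=1$ whose Fourier transform is supported sufficiently near zero. Since the two spectral supports are disjoint, $\int\rho(z)\langle\Psi,\alpha_z(Y)\Psi'\rangle dz=0$ for every bounded $Y$. Dominated convergence gives $\sup_Y|\langle\Psi,Y\Psi'\rangle|\to0$, which is (9).

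Decomposing into masses, we now have (9) for all $\Psi$ in the statement, provided $\Psi'=\Omega$ or $\operatorname{vel}\Psi'>u$. In particular, the last assertion and its mirror version hold.

*Case 3: general $\Psi'\in\mathcal K$.* Choose $u<w<w'<\operatorname{vel}\Psi$. The part of $\Psi'$ with $V\ge w$ has been treated. The remaining part is orthogonal to $\Psi$. By the mirror version of the last assertion, it equals $b(T)\Omega+o(1)$ for a bounded family $b(T)\in(M_T^{w'})'$. Since $Yb(T)\in(M_T^{w'})'$, the case $\Psi'=\Omega$ gives $\langle\Psi,Yb(T)\Omega\rangle\to0$ uniformly in $Y$. ∎

## 5. Proof of Theorem A

Part 1 is Proposition 5, because $M(Ty)=M_{Ty^0}^{\,y^1/y^0}$. Its mirror version gives bounded families $b_k(T)\in M(Ty_{k-1})'$ with $b_k(T)\Omega\to\Psi_k$ for $k\ge2$. When using Lemma 3 we put $a_n=|\Psi_n\rangle\langle\Omega|$.

*Independence of the choices.* By (4), with $\mathcal N_k=M(Ty_k)$ for $k<n$, two approximants of the same tuple with the same cuts differ by $o(1)$.

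The set of cuts $(y_k)$ of a given tuple is open and convex. For small $\epsilon>0$, the vectors $z_k=y_k-\epsilon e$ are again cuts. All cuts $(y_k')$ near $(y_k)$ satisfy $M(Ty_k')\subset M(Tz_k)$, so their approximants are also approximants for $(z_k)$. Hence the class of $\Phi(T)$ modulo $o(1)$ is locally constant in the cuts, and therefore constant.

*Scalar products.* We may now use standard cuts. For $n\ge2$, (3) gives
$$\Phi(T)=\beta(T)\Psi_1+o(1),\qquad\beta(T)\Omega=\check\Phi(T)+o(1).\tag{10}$$
Here $\beta=b_n\cdots b_2\in(M_T^{u_1})'$ is a bounded family, and $\check\Phi$ is an approximant of $(\Psi_2,\dots,\Psi_n)$. For $n=1$, (10) holds with $\beta=1$ and $u_1=-2$.

Let $n,n'\ge1$. By symmetry assume $u_1\ge u_1'$. Then $\beta^*\beta'\in(M_T^{u_1})'$, and (9) gives
$$\langle\Phi,\Phi'\rangle=\langle\Psi_1,\beta^*\beta'\Psi_1'\rangle+o(1)=\langle\Psi_1,\Psi_1'\rangle\langle\check\Phi,\check\Phi'\rangle+o(1).$$
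If $n\ge1$ and $n'=0$, then (9) gives $\langle\Phi,\Omega\rangle=\langle\Psi_1,\beta^*\Omega\rangle+o(1)\to0$. Induction proves part 2. ∎

## 6. Proof of Theorem B

**Lemma 6.** If $\Xi$ is right-tame and $\operatorname{vel}f>u$, then for all $N$ and all $R,t\ge1$,
$$d_R\big(e^{itD}f(\mathbf P)\Xi;\ M_t^u\big)\le C_N\min(R,t)^{-N}.$$
The mirror statement holds for left-tame vectors.

*Proof.* By monotonicity in $R$ we may assume $R\le t$.

First let $\Xi=A\Omega$ with $A\in M$ and $\|A\|\le1$. For $\lambda\ge0$, Young's inequality gives
$$C_\vartheta\lambda^\vartheta\le R^2\lambda+C_\vartheta'R^{-2\vartheta/(1-\vartheta)}.$$
With $\vartheta$ close to $1$, Lemma 4(a) and Lemma 2 prove the claim, uniformly in $A$.

Next let $\Xi$ be right-tame with $x=0$. Choose $A\in M$ with $\|A\|\le\sqrt R$ and $\|\Xi-A\Omega\|=O(R^{-\infty})$. Apply the first case to $A/\sqrt R$ with radius $\sqrt R$, and multiply by $\sqrt R$. The total error is $O(R^{-\infty})$.

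For general $x$, apply this to $U(-x)\Xi$, with $u<u'<\operatorname{vel}f$. Then use $\alpha_x(M_t^{u'})\subset M_t^u$ for large $t$. For bounded $t$ the claim is trivial. ∎

**Lemma 7.** Every $m$-regular vector is a norm limit of $m$-regular vectors that are also left-tame.

*Proof.* We use the modular regularization of Buchholz reported in [Du18]. After a translation, assume that $\Xi$ is right-tame with $x=0$. Let $\Delta,J$ be the modular objects of $(M,\Omega)$.

By Borchers' theorem [Bo92], $\Delta^{i\tau}$ rescales $H-P^1$ and $H+P^1$ by reciprocal factors. It commutes with the transverse translations, because these preserve $M$ and $\Omega$. Hence it commutes with $H^2-\mathbf P^2$.

Let $g_\epsilon$ be the centred Gaussian probability density of variance $\epsilon$, and put $\Xi_\epsilon=\int g_\epsilon(\tau)\Delta^{i\tau}\Xi\,d\tau$. Then $\Xi_\epsilon\to\Xi$ as $\epsilon\to0$, and $\delta_j(\Xi_\epsilon)\le\delta_j(\Xi)$. For $A\in M$ define
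$$A_\epsilon=\int g_\epsilon(\tau)\Delta^{i\tau}A\Delta^{-i\tau}d\tau\in M,$$
$$A_\epsilon^\perp=J\Big(\int g_\epsilon(\tau+\tfrac i2)\Delta^{i\tau}A^*\Delta^{-i\tau}d\tau\Big)J\in M'.$$
Both have norm at most $C_\epsilon\|A\|$, and $A_\epsilon^\perp\Omega=J\Delta^{1/2}A_\epsilon^*\Omega=A_\epsilon\Omega$. Since $\|\Xi_\epsilon-A_\epsilon\Omega\|\le\|\Xi-A\Omega\|$, the vector $\Xi_\epsilon$ is both right-tame and left-tame. ∎

We now prove the theorem; only $n\ge2$ needs an argument. In Steps 1–4 we consider *special tuples*
$$\Psi_k=f_k(\mathbf P)E_{m_k}\Xi_k,$$
where $\Xi_k$ is $m_k$-regular and left-tame, and $\operatorname{vel}f_1>\dots>\operatorname{vel}f_n$. Fix one $\theta<1$ for which all $\Xi_k$ satisfy (R). Choose $u_k$ and $\kappa>0$ with
$$\operatorname{vel}f_k>u_k+4\kappa,\qquad u_k-4\kappa>\operatorname{vel}f_{k+1}.$$
For $1\le\tau\le1+\kappa$ and $|v\pm2\kappa|\le1$, inclusion of wedges gives
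$$M_{\tau T}^{v+2\kappa}\subset M_T^v\subset M_{\tau T}^{v-2\kappa}.\tag{11}$$

### Step 1: one-particle increments

Take $h$ as in part 3 of the theorem, and put $\hat h(\lambda)=\int h(\tau)e^{i\tau\lambda}d\tau$. With $D_k$ the operator $D$ for mass $m_k$, define
$$\xi_k(T)=\int h(\tau)e^{i\tau TD_k}f_k(\mathbf P)\Xi_k\,d\tau=\hat h(TD_k)f_k(\mathbf P)\Xi_k .$$
Averages over a window proportional to $T$ are also used in [Hd14]. The spectral theorem gives $\xi_k(T)\to\Psi_k$.

For $T,T'\in[2^j,2^{j+1}]$,
$$|\hat h(T\lambda)-\hat h(T'\lambda)|\le C\min\big(2^j|\lambda|,\ (2^j|\lambda|)^{-1}\big).$$
Put $\lambda=p^0-\omega(\mathbf p)$, with $p^0\ge0$ and $\mathbf p\in\operatorname{supp}f_k$, so that $p^2-m_k^2=\lambda\,(p^0+\omega(\mathbf p))$. Where $|p^2-m_k^2|\le1$, the number $|\lambda|$ is comparable to $|p^2-m_k^2|$. Elsewhere it is bounded below. Hence
$$\|\xi_k(T)-\xi_k(T')\|\le C\gamma_j,\qquad\gamma_j:=2^{-j}+\sum_{i=1}^n\sum_{l\ge0}2^{-|j-l|}\delta_l(\Xi_i).\tag{12}$$
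By (R) and subadditivity of $x\mapsto x^\theta$, we have $\sum_j\gamma_j^\theta<\infty$.

### Step 2: products with a norm cutoff

Let $1\le R\le T$. By Lemma 6, (11) and convexity of $d_R$, there are operators
$$a_k^R(T)\in M_T^{u_k+2\kappa}\quad(k<n),\qquad b_k^R(T)\in(M_T^{u_{k-1}})'\quad(k\ge2)$$
of norm at most $R$ such that, for every $N$,
$$\|a_k^R(T)\Omega-\xi_k(T)\|\le C_NR^{-N},\qquad\|b_k^R(T)\Omega-\xi_k(T)\|\le C_NR^{-N}.\tag{13}$$
Put $a_n^R=b_n^R$ and
$$\Phi_R(T)=a_1^R(T)\cdots a_n^R(T)\Omega,\qquad\Phi_*(T)=\Phi_T(T).$$

In Steps 2–4, Lemma 3 is applied with $\mathcal N_k=M_T^{u_k}$ for $k<n$. For $R\le R'\le\min(2R,T)$, (4) and (13) give $\|\Phi_R(T)-\Phi_{R'}(T)\|\le C_NR^{-N}$ for every $N$. Summing over successive doublings of $R$,
$$\|\Phi_*(T)-\Phi_R(T)\|\le C_NR^{-N}\qquad(1\le R\le T).\tag{14}$$

### Step 3: convergence of $\Phi_*$

We use a discrete form of Cook's method, as in [Du17]. Let
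$$2^j\le T\le T'\le\min\big(2^{j+1},(1+\kappa)T\big),\qquad1\le R\le2^j .$$
By (11), $a_k^R(T')\in M_T^{u_k}$ for $k<n$. So (4) compares $\Phi_R(T)$ with $\Phi_R(T')$. Using (12)–(14), we find for every $N$
$$\|\Phi_*(T)-\Phi_*(T')\|\le CR^{n-1}\gamma_j+C_NR^{-N}.$$

For large $j$ we have $2^{-j}\le\gamma_j\le1$. We may therefore take $R=\gamma_j^{-(1-\theta)/n}$ and $N\ge n/(1-\theta)$. The right side is then at most $C\gamma_j^\theta$.

Any two points of $[2^j,2^{j+1}]$ are joined by a number of such steps that is bounded independently of $j$. Since $\sum_j\gamma_j^\theta<\infty$, the family $\Phi_*(T)$ is Cauchy.

### Step 4: identification of the limit

Let $\Phi(T)$ be an approximant with cuts $(1,u_k)$. Fix $R$ larger than the norms of its operators. By (4), (13) and $\xi_k(T)\to\Psi_k$,
$$\limsup_{T\to\infty}\|\Phi(T)-\Phi_R(T)\|\le C/R .$$
Use (14) and let $R\to\infty$. This gives $\Phi(T)-\Phi_*(T)\to0$. By Theorem A, every approximant of a special tuple converges to $\lim\Phi_*$.

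Now suppose that operators $B_k(T)$ have polynomially bounded norms and satisfy
$$B_k(T)\Omega=\xi_k(T)+O(T^{-\infty}),\qquad\operatorname{dist}\big(B_k(T),M_T^{u_k}\big)=O(T^{-\infty})\quad(k<n),\tag{15}$$
the first condition holding for all $k$. Replace them by nearby elements of $M_T^{u_k}$, and compare these with $a_k^T(T)$ by (4). The norm bound is polynomial in $T$ and $\eta=O(T^{-\infty})$. Hence $B_1(T)\cdots B_n(T)\Omega-\Phi_*(T)\to0$.

The operators in part 3 satisfy (15) with $\Xi_k=A_k\Omega$, by (5) and (11). This proves part 3, once $\mathbb W^+$ is defined in Step 5.

In the setting of [Du18], one has $E_mA_k\Omega=E_mA_k^\perp\Omega$, with $A_k$ in a translate of $M$ and $A_k^\perp$ in a translate of $M'$. Absorb the on-shell value of his auxiliary smearing function into $f_k$. Because of the mass gaps, $\xi_k(T)=\Psi_k+O(T^{-\infty})$, whether it is formed from $A_k\Omega$ or from $A_k^\perp\Omega$. The first vector supplies the $a_k^R$ in (13), and the second supplies the $b_k^R$. His creation operators are polynomially bounded and create $\Psi_k$ exactly. They satisfy (15) by (5) and the rapid decay of the smearing function. This proves part 4.

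### Step 5: general tuples and covariance

Let $(\Psi_k)$ be an ordered tuple in $\mathcal K_{\rm reg}$ with standard cuts. Put $u_0=\infty$ and $u_n=-\infty$. By Lemma 7 and the spectral theorem, $\Psi_k$ is a limit of finite sums of vectors $f(\mathbf P)E_m\Xi$, with $\Xi$ $m$-regular and left-tame and $u_k<\operatorname{vel}f<u_{k-1}$.

Given $\epsilon>0$, the vector $\bigotimes_k\Psi_k$ is therefore within $\epsilon$ of a finite sum of tensor products of special tuples. Let $\Phi^{(i)}$ be approximants of those tuples. Expanding the squared norm by Theorem A,
$$\lim_{T\to\infty}\Big\|\Phi(T)-\sum_i\Phi^{(i)}(T)\Big\|\le\epsilon .$$
Each $\Phi^{(i)}$ converges, so $\Phi$ is Cauchy. By Theorem A, the limits extend linearly to an isometry on $\Gamma_>$. This proves part 1.

For fixed $x$ and small $\epsilon>0$, we have $\alpha_x(a_k(T))\in M(T(y_k-\epsilon e))$ for large $T$. So $U(x)\Phi(T)$ is an approximant of $(U(x)\Psi_k)$.

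Similarly, $G\Phi(T)$ is an approximant of $(G\Psi_k)$ with cuts $\Lambda y_k$. Indeed, $\Lambda$ acts by the same increasing map on velocities and on the slopes $y^1/y^0$. Both $U(x)$ and $G$ preserve regularity. This proves part 2. ∎

## 7. Application: massless deformed models

Let the triple come from a Poincaré covariant wedge-local net. Put $Qp=\zeta\,(p^1,p^0,0,\dots,0)$ with $\zeta\ge0$. For an operator $A$ that is norm-smooth under translations, let $A_Q=\int\alpha_{Qp}(A)\,dE(p)$ be its warped convolution. We use these facts from [BLS11] and [Ri93, Ch. 4]:

* $\|A_Q\|$ is bounded by a constant times the sum of the norms of finitely many derivatives of $A$, including $A$ itself.
* $A_Q\Omega=A\Omega$, $\alpha_x(A_Q)=\alpha_x(A)_Q$ and $A_QB_Q=(A\times_QB)_Q$. Here
$$A\times_QB=(2\pi)^{-d}\iint e^{-ix\cdot y}\alpha_{Qx}(A)\alpha_y(B)\,dx\,dy$$
is an oscillatory integral, with the Minkowski product in the exponent.
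* With $M_Q=\{A_Q:A\in M\text{ smooth}\}''$, the triple $(M_Q,U,\Omega)$ is a Borchers triple.

Let $S_Q$ act on $n$-particle tensors as $\exp\big(i\sum_{k<l}P_k\cdot QP_l\big)$, where $P_k$ is the energy-momentum of the $k$-th factor. The next theorem extends the results of [DD23] to theories without mass gaps.

**Theorem C.**

1. The regular one-particle space of $M_Q$ contains that of $M$. On the ordered Fock spaces of $M$, the wave operators satisfy $\mathbb W_Q^\pm=\mathbb W^\pm S_Q$.
2. Let $M$ be the wedge algebra of the free massless scalar field in $d\ge3$. Then $\mathbb W_Q^\pm$ are unitary onto $\mathcal H$, and
$$(\mathbb W_Q^+)^*\,\mathbb W_Q^-=\mathcal R\,S_Q^2,$$
where $\mathcal R$ reverses the order of the tensor factors.

*Proof.* (1) For $\rho\in C_c^\infty(W)$ write $A(\rho)=\int\rho(x)\alpha_x(A)\,dx$ and $\hat\rho(p)=\int\rho(x)e^{ip\cdot x}dx$. If $A\in M(y)$, then
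$$A(\rho)_Q\in M_Q(y),\qquad\|A(\rho)_Q\|\le C_\rho\|A\|,\qquad A(\rho)_Q\Omega=\hat\rho(P)A\Omega .$$
So $\hat\rho(P)$ maps regular vectors for $M$ to regular vectors for $M_Q$. Letting $\rho$ run through an approximate identity proves the inclusion.

Let $a_k(T)$ define an approximant for $M$ of an ordered tuple $(\Psi_k)$ in $\mathcal K_{\rm reg}$, with $a_n=|\Psi_n\rangle\langle\Omega|$. Then the operators $a_k(T)(\rho)_Q$ define an approximant for $M_Q$ of $(\hat\rho(P)\Psi_k)$. The product formula gives
$$a_1(\rho)_Q\cdots a_n(\rho)_Q\Omega=\int\rho_Q(x_1,\dots,x_n)\,\alpha_{x_1}(a_1)\cdots\alpha_{x_n}(a_n)\Omega\ dx_1\cdots dx_n ,$$
where $\rho_Q$ is the Schwartz function with Fourier transform $e^{i\sum_{k<l}p_k\cdot Qp_l}\prod_k\hat\rho(p_k)$.

The vector in the integrand is uniformly bounded. For fixed $x_1,\dots,x_n$ it is an approximant of $(U(x_k)\Psi_k)$. By dominated convergence, the integral tends to $\mathbb W^\pm S_Q\bigotimes_k\hat\rho(P)\Psi_k$. These tensors are total, which proves (1).

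(2) Since $s\ge2$, the mass operator has no eigenvalues on the sectors with two or more particles. So $\mathcal K$ is the usual one-particle space. The vectors $\phi(g)\Omega$, for real $g\in C_c^\infty(W)$, are total in it. They are $0$-regular by criterion (c) of Section 2. Thus $\mathcal K_{\rm reg}=\mathcal K$.

Let $z^\dagger,z$ be the Fock creation and annihilation operators. We claim that
$$\mathbb W^\pm(\Psi_1\otimes\dots\otimes\Psi_n)=z^\dagger(\Psi_1)\cdots z^\dagger(\Psi_n)\Omega.\tag{16}$$
It suffices to take $\Psi_k\in C_c^\infty(\mathbb R^s\setminus\{0\})$. We treat the outgoing case; the incoming case is the same.

The operator $z^\dagger(\Psi_1)$ is a linear combination of $\phi(T,\cdot)$ and $\partial_0\phi(T,\cdot)$, smeared with functions $f_T$ for wave packets with $\operatorname{vel}f>u_1$. Cut these functions off as in (5), with $\operatorname{supp}\chi\subset\{v^1>u_1\}$. This gives a linear combination $Z_T$ of self-adjoint fields affiliated with $M_T^{u_1}$.

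The discarded tails tend to zero in $L^1$ and in the Sobolev space $H^1$. As $s\ge2$, they also tend to zero in the one-particle norms. So $Z_T\Omega\to\Psi_1$, and $Z_T^*\Theta\to z(\Psi_1)\Theta$ for every finite-particle vector $\Theta$. By (10),
$$\langle\Theta,\Phi(T)\rangle=\langle Z_T^*\Theta,\beta(T)\Omega\rangle+o(1)\longrightarrow\big\langle z(\Psi_1)\Theta,\ \mathbb W^+(\Psi_2\otimes\dots\otimes\Psi_n)\big\rangle .$$
Induction proves (16).

For $s\ge2$, the set of momentum configurations in which two velocities $p_k^1/|\mathbf p_k|$ coincide has measure zero. Hence the vectors (16) are total in Fock space, and $(\mathbb W^+)^*\mathbb W^-=\mathcal R$. Finally, $S_Q$ is unitary on $\Gamma_>$ and on $\Gamma_<$, and $S_Q^*\mathcal R=\mathcal RS_Q$ because $p\cdot Qq=-q\cdot Qp$. Together with (1), this proves (2). ∎

For $\zeta>0$, the massless Grosse–Lechner model in every dimension $d\ge3$ is therefore asymptotically complete, with a non-trivial factorizing $S$-matrix.
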